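\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\Cin[1]{\overset{\leftarrow}{C}_{#1}}
\newcommand\Cout[1]{\overset{\rightarrow}{C}_{#1}}
\newcommand\notto{\mathrel{\not\to}}
\newcommand\sto{\rightleftarrows}
\newcommand\pc{p_{\mathsf c}}
\newcommand\psc{p_{\mathsf{sc}}}
\newcommand\pu{p_{\mathsf u}}
\newcommand\chis{\chi_{\mathsf{sc}}}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

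\begin{document}

\title[Paths and strong components in random orientations]
{Correlations for paths and strong components in\\
random orientations of transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study percolation with random directions on the edges of an infinite
transitive graph, and bound the correlation of the events $\{a\to s\}$ and
$\{s\to b\}$ near the critical point.

We prove that the triangle condition alone makes the expected size of a
critical strongly connected component finite. If the critical two-point
function is bounded on $\ell^2$, the same holds slightly above the critical
point. Together with a recent theorem on $\ell^2$-boundedness, this proves a
conjecture of Liu, Rolla and Shi: infinite directed paths appear strictly
before infinite strongly connected components if and only if the graph is
nonamenable.

On high-dimensional lattices we show that the two events are, at criticality,
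independent up to a constant factor for all $a,s,b$. When opposite arcs are
independent, we also show that the density of the infinite strongly connected
component has critical exponent $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $G=(V,E)$ be a graph. Keep each edge with probability $p$, and let a fair
coin choose the direction of each edge that is kept. We write $x\to y$ if
there is a directed path from $x$ to $y$. Alm, Janson and Linusson
\cite{AJL,AJL2} studied the correlation of $\{a\to s\}$ and $\{s\to b\}$ when
$G$ is complete. Two effects compete. The two paths cannot use an edge in
opposite directions, but if $s$ lies on a directed cycle they can share a
segment.

In this paper $G$ is infinite, connected, locally finite and
vertex-transitive, and we ask how strong the second effect can be. The answer
governs the strongly connected components, since $s$ lies in the component of
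$a$ precisely when $a\to s$ and $s\to a$.

We allow a little more generality, as in Grimmett \cite{G00}. Each edge
carries two opposite \emph{arcs}, and different edges are independent. An arc
is open with probability $q\in(0,1)$, and the two arcs of an edge are both
open with probability $\kappa$. We always assume
\[
 \max(0,2q-1)\le\kappa\le q^2 .
\]
Random orientations are the case $q=p/2$, $\kappa=0$, and independent arcs
are the case $\kappa=q^2$. The \emph{out-cluster}, \emph{in-cluster} and
\emph{strong component} of $s$ are
\[
 \Cout s:=\{x:s\to x\},\qquad \Cin s:=\{x:x\to s\},\qquad
 S_s:=\Cout s\cap\Cin s ,
\]
and $s\sto x$ means $x\in S_s$. Each of $\Cout s$ and $\Cin s$ has the law of
a cluster in bond percolation with parameter $q$, see Lemma~\ref{L:compare}.
Infinite directed paths therefore appear at the usual critical probability
$\pc=\pc(G)$. The joint law of the two clusters has no such description. Let
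$\psc\ge\pc$ be the threshold for an infinite strong component when the arcs
are independent.

\medskip
Our main result, Theorem~\ref{T:amen}, gives
\[
 \pc<\psc\iff G\text{ is nonamenable}.
\]
Thus a nonamenable graph has a phase with infinite directed paths in which the
strong components still have finite expected size. The central step, in
Section~\ref{S:Proofs}, shows that the triangle condition implies
$\E|S_s|<\infty$ at $\pc$. In Section~\ref{S:Amen} we move past $\pc$. This
uses that the critical two-point function of a nonamenable graph is bounded on
$\ell^2$, which in full generality is a result of the preprint \cite{OAI}.

In Section~\ref{S:Zd} we prove that on high-dimensional lattices the ratio
\[
 \frac{\P(a\to s,\,s\to b)}{\P(a\to s)\P(s\to b)}
\]
is bounded away from $0$ and $\infty$ at $\pc$, uniformly in the three
vertices. Section~\ref{S:Joint} treats the joint distribution of $|\Cin s|$
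and $|\Cout s|$ and the density of the infinite strong component.

\medskip
The closest earlier work is by Liu, Rolla and Shi \cite{LRS}. They proved that
$\psc\le\pu$, where $\pu$ is the uniqueness threshold, and hence that
$\psc=\pc$ on amenable graphs. They conjectured that $\pc<\psc$ on every
nonamenable transitive graph, and noted that this strengthens the conjecture
$\pc<\pu$ of Benjamini and Schramm \cite{BS}. (The latter is proved in
\cite{OAI}, and we do not give an independent proof of it.) They also proved
that $\E|S_s|<\infty$ when a certain triangle diagram is smaller than $1$.
This covers $\Z^d$ for large $d$, and gives their conjecture for sufficiently
spread-out nonamenable graphs and for $\mathbb T_k\times\Z$ with $k$ large. We
need no smallness assumption.

For strong components in finite graphs, see Karp \cite{Karp} for the complete
graph and \cite{ABS} for expanders. Simulations on lattices are reported in
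\cite{NGZ,WL}.

\section{Main Theorems}\label{S:Main}

We write $\P_{q,\kappa}$ for the law of the arcs, and $\P_q$ when
$\kappa=q^2$. Let $\tau_q(x,y)$ be the probability that $x$ and $y$ are
connected in bond percolation, and let $T_q$ be the symmetric matrix with
these entries. The \emph{triangle condition} is
\begin{equation}\label{tri}
 T_{\pc}^3(s,s)=\sum_{y,z}\tau_{\pc}(s,y)\tau_{\pc}(y,z)\tau_{\pc}(z,s)<\infty .
\end{equation}
It implies $\pc<1$. The letters $c$ and $C$ denote positive constants that
depend only on $G$. Recall that $G$ is \emph{amenable} if
$\inf|\partial X|/|X|=0$, the infimum being over finite nonempty
$X\subset V$.

\begin{theorem}\label{T:amen}
Let $G$ be transitive.
\begin{enumerate}
\item[(i)] If $G$ is nonamenable, then there is a $q_1>\pc$ such that, for all
$q\le q_1$ and all $\kappa$,
\[
 \sup_{a,b\in V}\ \sum_{s\in V}\P_{q,\kappa}(a\to s,\,s\to b)\le C .
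\]
In particular, $\E_{q,\kappa}|S_a|\le C$.
\item[(ii)] If $G$ is amenable and $q>\pc$, then for all $\kappa$ there is
a.s.\ exactly one infinite strong component. It consists of the vertices whose
in-cluster and out-cluster are both infinite.
\end{enumerate}
Consequently, $\pc<\psc$ if and only if $G$ is nonamenable.
\end{theorem}

The new part is (i). For independent arcs, (ii) is due to \cite{LRS}, and we
include a short proof that covers every $\kappa$. Nonamenability enters (i)
only through the following result.

\begin{fact}[\cite{OAI}]\label{F:l2}
If $G$ is transitive and nonamenable, then $T_{\pc}$ is a bounded operator on
$\ell^2(V)$.
\end{fact}

Hutchcroft conjectured this and proved it for nonamenable hyperbolic graphs
and for graphs with a transitive nonunimodular group of automorphisms, see
\cite{H1,H2,H3}. The next three theorems do not use Fact~\ref{F:l2}.

\begin{theorem}\label{T:tri}
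If \eqref{tri} holds, then $\E_{\pc,\kappa}|S_s|\le C$ for all $\kappa$.
\end{theorem}

The reason is roughly as follows. Let $q<\pc$ and $\chi:=\E|\Cout s|$. Near a
typical vertex of $S_s$ there is room to attach a new out-cluster, of mean
size of order $\chi$, by an arc that leaves $S_s$. A directed path can leave
$S_s$ only once, so the contributions from different places are disjoint.
Hence $\chi\ge c\,\chi\E|S_s|$. The work lies in showing that there is room,
with an error of order $\E|S_s|$ itself.

For the next result, let $G$ be a Cayley graph of $\Z^d$ with $d>6$, and
suppose that
\begin{equation}\label{2pt}
 c\,(1+|x-y|)^{2-d}\le\tau_{\pc}(x,y)\le C\,(1+|x-y|)^{2-d}.
\end{equation}
This implies \eqref{tri}. It is known for the nearest-neighbour lattice when
$d\ge11$ \cite{Hara,FH}, and for sufficiently spread-out lattices when $d>6$
\cite{HHS}.

\begin{theorem}\label{T:Zd}
Under these assumptions, for $q=\pc$, all $\kappa$ and all $a,s,b\in\Z^d$,
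\[
 c\le\frac{\P(a\to s,\,s\to b)}{\P(a\to s)\P(s\to b)}\le C .
\]
In particular, $\P(x\sto y)$ is of order $(1+|x-y|)^{4-2d}$.
\end{theorem}

\begin{theorem}\label{T:joint}
If $G$ is transitive and \eqref{tri} holds, then for all $\kappa$
\begin{align}
 \P_{\pc,\kappa}\bigl(|\Cin s|\ge m,\ |\Cout s|\ge n\bigr)
 &\le C(mn)^{-1/2},&& m,n\ge1,\label{joint1}\\
 \P_{q,\kappa}\bigl(|\Cin s|=|\Cout s|=\infty\bigr)
 &\le C(q-\pc)^2,&& q>\pc.\label{joint2}
\end{align}
For independent arcs both bounds are sharp up to constant factors. If
moreover $G$ is amenable, then
\[
 c\,(q-\pc)^2\le\P_q(|S_s|=\infty)\le C(q-\pc)^2,\qquad q>\pc .
\]
\end{theorem}

\section{Two lemmas}\label{S:Lemmas}

The first lemma reduces all our upper bounds to independent arcs. There we
can use Harris' inequality and the BK inequality \cite{BK}. A \emph{cluster
event} is the event that the out-cluster (or the in-cluster) of a given vertex
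contains some member of a given family of finite sets. Examples are
$\{x\to y\}$ and $\{|\Cin s|\ge m\}$.

\begin{lemma}\label{L:compare}
On any locally finite graph the following hold.
\begin{enumerate}
\item[(i)] Each of $\Cout s$ and $\Cin s$ has the law of the vertex set of the
cluster of $s$ in bond percolation with parameter $q$. In particular,
$\P_{q,\kappa}(x\to y)=\tau_q(x,y)$.
\item[(ii)] If $\cE_1$ and $\cE_2$ are cluster events, then
$\P_{q,\kappa}(\cE_1\cap\cE_2)\le\P_q(\cE_1\cap\cE_2)$.
\end{enumerate}
\end{lemma}

Part (i) is due to McDiarmid \cite{CM}, see also \cite[Lemma~2.1]{SL}. A
comparison with independent arcs is also used in \cite{LRS}.

\begin{proof}
An exploration of one cluster tests at most one arc of each edge, which gives
(i).

For (ii) we may, by monotone limits, assume that the graph is finite. Fix all
edges except $\{u,v\}$. Let $f(i,j)$ be the indicator of $\cE_1\cap\cE_2$ when
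the arcs $uv$ and $vu$ have states $i$ and $j$. The expectation of $f$ is an
affine function of $\kappa$ with slope
\[
 f(1,1)+f(0,0)-f(1,0)-f(0,1).
\]
Since $f$ is increasing, the slope can be negative only if $f(0,0)=0$ and
$f(1,0)=f(0,1)=1$. Then one of the two events fails without the edge and is
created by either arc. This is impossible, because an arc enlarges an
out-cluster only if it points out of it, and an in-cluster only if it points
into it. We may therefore raise $\kappa$ to $q^2$ one edge at a time.
\end{proof}

The second lemma describes how the two paths can overlap. We use
$\xi,\eta,\zeta$ for ordered pairs of vertices. A \emph{ladder} from $\xi$ to
$\eta$ is a sequence of pairs
\[
 \xi=(y_0,z_0),\ (y_1,z_1),\ \dots,\ (y_k,z_k)=\eta,\qquad k\ge0,
\]
together with $3k$ pairwise arc-disjoint open directed paths
\begin{equation}\label{rung}
 z_{i-1}\to y_i,\qquad y_i\to z_i,\qquad z_i\to y_{i-1}\qquad(1\le i\le k).
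\end{equation}
The three paths in \eqref{rung} form the $i$th \emph{rung}. Paths are
self-avoiding and may have length $0$. When we concatenate paths, we erase
any loops without comment.

\begin{lemma}\label{L:ladder}
We have $a\to s$ and $s\to b$ if and only if there is a ladder from $(b,a)$
to $(s,s)$. The ladder may be chosen with $k\ge1$.
\end{lemma}

We claim no novelty for this decomposition. The case of one shared segment is
the configuration of Type~2 in \cite{AJL2}, and the bound in \cite{LRS} has
the form obtained by summing over one rung at a time.

\begin{proof}
A ladder contains the walks $z_0\to y_1\to z_1\to\dots\to y_k$ and
$z_k\to y_{k-1}\to z_{k-1}\to\dots\to y_0$. This proves one direction.

Conversely, let $\alpha=(\alpha_0,\dots,\alpha_L)$ be an open path from $a$ to
$s$ and $\beta$ an open path from $s$ to $b$. Cut $\beta$ at its visits to
$\alpha$. To a piece from $\alpha_j$ to $\alpha_i$ with $i<j$, assign the real
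interval $[i,j]$. To the last piece, from some $\alpha_j$ to $b$, assign
$(-\infty,j]$. These pieces contain no arc of $\alpha$, and their intervals
cover $(-\infty,L]$. A minimal subcover has the form
\[
 (-\infty,j_1],\ [i_2,j_2],\ \dots,\ [i_k,j_k],
\]
where $j_k=L$, $i_{m+1}\le j_m$ for $m<k$, and $j_m<i_{m+2}$ for $m<k-1$.

Put $(y_0,z_0):=(b,a)$, put $(y_m,z_m):=(\alpha_{i_{m+1}},\alpha_{j_m})$ for
$1\le m<k$, and put $(y_k,z_k):=(s,s)$. Then $\alpha$ visits
$z_0,y_1,z_1,\dots,y_k,z_k$ in this order, and the $m$th chosen piece of
$\beta$ goes from $z_m$ to $y_{m-1}$.
\end{proof}

For independent arcs, let $\ell(\xi,\eta)$ be the probability that there is a
ladder from $\xi$ to $\eta$. By the BK inequality, a single rung from $(y,z)$
to $(y',z')$ has probability at most
\[
 K\bigl((y,z),(y',z')\bigr):=\tau(z,y')\,\tau(y',z')\,\tau(z',y).
\]
We drop the index $q$ when it is clear from the context.

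\section{Proofs at the critical point}\label{S:Proofs}

In this section the arcs are independent and \eqref{tri} holds. Let $B(x,r)$
be the ball of radius $r$ in the graph metric, and let $\nu_r:=|B(x,r)|$. With
$\tau=\tau_{\pc}$, define
\begin{align*}
 \nabla&:=\sup_{u,v}T_{\pc}^3(u,v),\\
 \eps_r&:=\sup_{u,v}\sum_{y,z}\tau(u,y)\tau(y,z)\tau(z,v)\,
 \ind{\max(\dist(u,y),\dist(y,z),\dist(z,v))>r}.
\end{align*}
Kozma \cite{Kozma} proved that on every transitive graph \eqref{tri} implies
\begin{equation}\label{open}
 T_{\pc}^3(u,v)\to0\quad\text{as }\dist(u,v)\to\infty .
\end{equation}
Each $T_{\pc}^3(u,v)$ is finite, since $\tau(z,v)\tau(v,u)\le\tau(z,u)$ by
Harris' inequality. Up to automorphisms there are only finitely many pairs
$(u,v)$ within a given distance. Hence \eqref{open} and dominated convergence
give
\[
 \nabla<\infty\qquad\text{and}\qquad\eps_r\to0\quad\text{as }r\to\infty .
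\]
By monotonicity, $\nabla$ and $\eps_r$ bound the corresponding sums for all
$q\le\pc$. Fix $r_0$ with $\eps_{r_0}\le\frac12$.

Until the end of the proof of Theorem~\ref{T:tri}, let $\pc/2\le q<\pc$. Put
\[
 \chi:=\sum_x\tau(s,x),\qquad \chis:=\E|S_s|,\qquad
 \Lambda(\xi):=\sum_\eta\ell(\xi,\eta).
\]
Then $1\le\chis\le\chi$, and $\chi<\infty$ by the sharpness of the phase
transition \cite{AB,DCT}. We first compare $\Lambda$ with $\chis$.

\begin{lemma}\label{L:Lambda}
For $\xi=(y_0,z_0)$ we have
$\Lambda(\xi)\le 2+2\nu_{r_0}\chis/\tau(y_0,z_0)$. In particular,
$\Lambda(s,s)\le4\nu_{r_0}\chis$.
\end{lemma}

\begin{proof}
The ladder with $k=0$ contributes $1$. A ladder to $(y,z)$ with $k\ge1$
contains arc-disjoint paths $z_0\to y$ and $y\to z$, so
$\Lambda(\xi)\le1+\chi^2<\infty$. It also implies $z_0\to y\to y_0$, and by
Harris' inequality
\[
 \tau(y_0,z_0)\P(z_0\to y,\ y\to y_0)\le\P(y_0\sto y).
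\]
Thus the pairs with $\dist(y,z)\le r_0$ contribute at most
$\nu_{r_0}\chis/\tau(y_0,z_0)$. For the other pairs we split off the last
rung. By the BK inequality they contribute at most
$\Lambda(\xi)\eps_{r_0}\le\Lambda(\xi)/2$.
\end{proof}

Next we bound the density of the out-cluster around a vertex of the strong
component.

\begin{lemma}\label{L:density}
For every $r$,
\[
 \sum_{x,v:\ \dist(x,v)>r}\P(s\sto x,\ s\to v)\,\tau(x,v)
 \le 8\nu_{r_0}\eps_r\chis .
\]
\end{lemma}

\begin{proof}
Suppose that $s\sto x$ and $s\to v$. By Lemma~\ref{L:ladder} there is a ladder
from $(s,s)$ to $(x,x)$ with $k\ge1$. Take an open path from $s$ to $v$, and
let $u$ be its last vertex on the ladder. The part from $u$ to $v$ is
arc-disjoint from the ladder.

Say that $u$ lies on rung $m$. The three paths of this rung form a walk from
$z_{m-1}$ to $y_{m-1}$ that repeats no arc and visits both $u$ and $z_m$. Call
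these two vertices $y$ and $z$, in the order in which they are visited. If we
cut the walk at $y$ and $z$ and keep the first $m-1$ rungs, we get a ladder
from $(s,s)$ to $(y,z)$. The rungs after the $m$th contain a path from $z_m$
to $x$. By the BK inequality,
\[
 \P(s\sto x,\ s\to v)\le\sum_{y,z}\ell\bigl((s,s),(y,z)\bigr)
 \bigl(\tau(z,x)\tau(y,v)+\tau(y,x)\tau(z,v)\bigr).
\]
Multiply by $\tau(x,v)$ and sum over $x,v$ with $\dist(x,v)>r$. The result is
at most $2\eps_r\Lambda(s,s)$, and Lemma~\ref{L:Lambda} applies.
\end{proof}

The third estimate is a local modification in the spirit of Aizenman and
Newman \cite{AN}. In their argument the modification can be made at every
pivotal edge. Here the place can be read off from the new configuration,
because a path leaves $S_s$ only once. Let
\[
 \cG(x,x',t):=\{s\sto x,\ x'\to t,\ s\notto t,\ x'\notto s\}.
\]

\begin{lemma}\label{L:exit}
For every $r$ there is a constant $C_r$, independent of $q\in[\pc/2,\pc)$,
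such that for all $t\in V$
\[
 \sum_x\ \sum_{x'\in B(x,r+1)}\P\bigl(\cG(x,x',t)\bigr)\le C_r\,\tau(s,t).
\]
\end{lemma}

\begin{proof}
For an arc $e$, let $\cE(e)$ be the event that $s\to t$, that every open path
from $s$ to $t$ uses $e$, and that $e$ has its tail in $S_s$ and its head
outside $S_s$. An open path from $s$ cannot return to $S_s$ after leaving it.
Hence the events $\cE(e)$ are disjoint, and
\begin{equation}\label{disjoint}
 \sum_e\P\bigl(\cE(e)\bigr)\le\tau(s,t).
\end{equation}

Let $\omega\in\cG(x,x',t)$, with $x'\in B(x,r+1)$. Let $S$ be the strong
component of $s$ in $\omega$, and let $\gamma$ be an open path from $x'$ to
$t$. No vertex of $\gamma$ lies in $\Cout s$ or in $\Cin s$. A shortest path
in $G$ from $x$ to $x'$ contains a subpath $\pi_0,\dots,\pi_j$, $j\ge1$, with
$\pi_0\in S$, $\pi_j\in\gamma$ and no interior vertex in $S\cup\gamma$. Close
all arcs incident to the interior vertices, and then open the arcs
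$\pi_0\pi_1,\dots,\pi_{j-1}\pi_j$. Call the result $\omega'$, and put
$e:=\pi_0\pi_1$.

We claim that $\omega'\in\cE(e)$. The set $S$ is still strongly connected and
$\gamma$ is still open, so $s\to t$ and $\pi_0\sto s$. An open path that
starts outside the interior of $\pi$ can use a new arc only by first using
$e$. Since $s\notto t$ in $\omega$, every open path from $s$ to $t$ therefore
uses $e$. For the same reason $\pi_j\notto s$ in $\omega'$, since $\pi_j$ can
reach neither $s$ nor $\pi_0$ in $\omega$. From $\pi_1$ the only way on is
along $\pi$ to $\pi_j$, so $\pi_1\notto s$. This proves the claim.

Only arcs inside $B(x,r+2)$ were changed, and $q$ is bounded away from $0$ and
$1$. Consequently, for a constant $C_r'$,
\[
 \P\bigl(\cG(x,x',t)\bigr)
 \le C_r'\sum_{e:\ \text{tail in }B(x,r+1)}\P\bigl(\cE(e)\bigr).
\]
Each arc $e$ occurs for at most $\nu_{r+1}^2$ pairs $(x,x')$, so
\eqref{disjoint} completes the proof.
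\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tri}]
For $D\subseteq V$, let $\tau^D(x',t)$ be the probability of an open path from
$x'$ to $t$ with all its vertices outside $D$. Suppose that $x\in D$ and
$t\notin B(x,r)$, and consider the last vertex $v\in D$ on an open path from
$x$ to $t$. If $v\in B(x,r)$, then the next vertex lies in $B(x,r+1)$ and is
joined to $t$ outside $D$. Using the BK inequality for the remaining $v$, we
get
\begin{equation}\label{last}
 \tau(x,t)\le\sum_{x'\in B(x,r+1)}\tau^D(x',t)
 +\sum_{v\in D\setminus B(x,r)}\tau(x,v)\tau(v,t).
\end{equation}

Now take the random set $D:=\Cout s\cup\Cin s$. Given $\Cout s$ and $\Cin s$,
the arcs with both ends outside $D$ are still independent and open with
probability $q$. Hence
\[
 \E\bigl(\ind{s\sto x}\,\tau^D(x',t)\bigr)\le\P\bigl(\cG(x,x',t)\bigr).
\]
Multiply \eqref{last} by $\ind{s\sto x}$, take expectations, and sum over $x$
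and $t\notin B(x,r)$. The first term on the right is bounded by
Lemma~\ref{L:exit}. For the second we use Lemma~\ref{L:density} twice, once
with all arcs reversed. This gives
\[
 \chis\,(\chi-\nu_r)\le C_r\,\chi+16\nu_{r_0}\eps_r\,\chis\,\chi .
\]
Choose $r$ with $16\nu_{r_0}\eps_r\le\frac14$. If $\chi\ge2\nu_r$, we obtain
$\chis\le4C_r$. Otherwise $\chis\le\chi<2\nu_r$.

Thus $\chis$ is bounded for $\pc/2\le q<\pc$. The event $\{s\sto x\}$ is an
increasing union of increasing events that depend on finitely many arcs, so
its probability is left-continuous in $q$. By monotone convergence the bound
holds at $\pc$, and Lemma~\ref{L:compare} extends it to all $\kappa$.
\end{proof}

The same limit in Lemma~\ref{L:Lambda} shows that
\begin{equation}\label{Lfinite}
 \Lambda(\xi)<\infty\quad\text{at }q=\pc,\text{ for every pair }\xi .
\end{equation}

We turn \eqref{Lfinite} into a contraction, in the manner of the Simon--Lieb
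inequality. Given $\rho\le R$, define a kernel $N$ as follows, where
$\xi=(y_0,z_0)$. If $\dist(y_0,z_0)>\rho$, let $N(\xi,\eta):=K(\xi,\eta)$.
Otherwise let $\cB:=B(y_0,R)\times B(y_0,R)$ and
\[
 N(\xi,\eta):=\ind{\eta\notin\cB}\sum_{\zeta\in\cB}
 \ell^{\cB}(\xi,\zeta)K(\zeta,\eta),
\]
where $\ell^{\cB}$ is the probability of a ladder with all its pairs in $\cB$.

\begin{lemma}\label{L:N}
\leavevmode
\begin{enumerate}
\item[(i)] For every $q$, every $\xi=(y_0,z_0)$ and every $s\notin B(y_0,R)$,
\[
 \ell\bigl(\xi,(s,s)\bigr)\le\sum_\eta N(\xi,\eta)\,\ell\bigl(\eta,(s,s)\bigr).
\]
\item[(ii)] For every $\eps>0$ there are $\rho\le R$ such that, at $q=\pc$, we
have $\sum_\eta N(\xi,\eta)\le\eps$ for all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cut the ladder after its first rung if $\dist(y_0,z_0)>\rho$.
Otherwise cut it before and after the rung that leads to its first pair
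outside $\cB$. Then apply the BK inequality.

For (ii), note that $\sum_\eta K(\xi,\eta)=T_{\pc}^3(z_0,y_0)$. By
\eqref{open} we can choose $\rho$ so that this is at most $\eps$ when
$\dist(y_0,z_0)>\rho$. Up to automorphisms, finitely many $\xi$ remain. For
each of them
\[
 \sum_\eta N(\xi,\eta)\le\sum_\zeta\ell(\xi,\zeta)
 \sum_{\eta\notin\cB}K(\zeta,\eta).
\]
The inner sum is at most $\nabla$, and for each $\zeta$ it tends to $0$ as
$R\to\infty$. By \eqref{Lfinite} and dominated convergence, the right-hand
side tends to $0$.
\end{proof}

\section{Amenable and nonamenable graphs}\label{S:Amen}

\begin{proof}[Proof of Theorem~\ref{T:amen}(i)]
By Fact~\ref{F:l2}, $T:=T_{\pc}$ is bounded on $\ell^2(V)$, so \eqref{tri}
holds. By Lemma~\ref{L:compare} and monotonicity in $q$, it suffices to treat
independent arcs and one value $q>\pc$. Take $\rho$ and $R$ from
Lemma~\ref{L:N} with $\eps=\frac14$.

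Construct the configuration at $q$ from the one at $\pc$ by adding each arc
independently with probability $\delta:=(q-\pc)/(1-\pc)$. Let $\mathsf A$ be
the adjacency matrix of $G$ and, as in \cite{H1,H3}, put
\[
 U:=\sum_{k\ge1}\delta^k\,T(\mathsf AT)^k .
\]
Then $\|U\|\to0$ as $q\downarrow\pc$. Consider the event that some path from
$u$ to $v$ is open at $q$ but not at $\pc$. Cutting the path at its added arcs
and using the BK inequality, we see that this event has probability at most
$U(u,v)\le\|U\|$.

This has two consequences. First, $T\le T_q\le T+U$ entrywise, so for all
$\zeta$
\[
 0\le\sum_\eta\bigl(K_q-K_{\pc}\bigr)(\zeta,\eta)\le\|(T+U)^3-T^3\| .
\]
Second, every path of a ladder with pairs in $\cB$ has both ends in
$B(y_0,R)$, so
\[
 0\le\ell^{\cB}_q(\xi,\zeta)-\ell^{\cB}_{\pc}(\xi,\zeta)\le\nu_R^2\|U\|.
\]
Since $\cB$ has only $\nu_R^2$ elements, we can fix $q>\pc$ such that
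$\sum_\eta N_q(\xi,\eta)\le\frac12$ for all $\xi$.

For a finite set $X\subset V$, let
\[
 M:=\sup_\xi\sum_{s\in X}\ell_q\bigl(\xi,(s,s)\bigr)\le|X| .
\]
Lemma~\ref{L:N}(i) gives $M\le\nu_R+M/2$, so $M\le2\nu_R$. Letting $X$
increase to $V$ and using Lemma~\ref{L:ladder}, we obtain
$\sum_s\P_q(a\to s,\,s\to b)\le2\nu_R$ for all $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:amen}(ii)]
The first step is as in \cite{LRS}. In a finite graph, let $X\ni x$ and
$Y\ni y$ be disjoint. The event $\{\Cout x=X,\ \Cin y=Y\}$ says that $x$
reaches all of $X$ within $X$, that all of $Y$ reaches $y$ within $Y$, and
that one specified arc is closed on each edge leaving $X$ or $Y$. By
Lemma~\ref{L:compare}(i), its probability equals the probability that $X$ and
$Y$ are the clusters of $x$ and $y$ in bond percolation.

Apply this in balls that exhaust $G$. On an amenable transitive graph, bond
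percolation a.s.\ has at most one infinite cluster \cite[Theorem~7.6]{LP}.
Hence, a.s.,
\[
 |\Cout x|=|\Cin y|=\infty\implies x\to y .
\]
Let $\cI$ be the set of vertices with infinite in-cluster and infinite
out-cluster. It follows that $\cI$ is strongly connected, and it clearly
contains every infinite strong component. If $\cI$ is nonempty it is infinite,
since it contains every infinite open path that starts in it.

By ergodicity, it remains to show that $\P(\cI\ne\emptyset)>0$. Since $q>\pc$,
infinite out-clusters and infinite in-clusters both exist a.s. So for some $x$
and $y$ there are, with positive probability, an infinite open path out of $x$
and an infinite open path into $y$. If they meet, then $\cI\ne\emptyset$.
Otherwise a fixed path in $G$ from $y$ to $x$ contains a subpath that goes
from the second infinite path to the first and has no interior vertex on
either. Orienting its edges in this direction makes $\cI$ nonempty. This
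changes only edges in a fixed finite set, and $q-\kappa>0$, so the claim
follows.
\end{proof}

\section{The correlation in $\Z^d$}\label{S:Zd}

In this section $q=\pc$. By \eqref{2pt} there is a constant $A\ge1$ such that
\begin{equation}\label{doubling}
 \tau(u',v')\le A\,\tau(u,v)\quad\text{whenever }\dist(u,v)\le2\dist(u',v').
\end{equation}
One of $\dist(x,y)$ and $\dist(y,z)$ is at least $\dist(x,z)/2$. We thus have
the inequality, familiar from potential theory,
\begin{equation}\label{3G}
 \tau(x,y)\tau(y,z)\le A\,\tau(x,z)\bigl(\tau(x,y)+\tau(y,z)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Zd}]
\emph{Upper bound.} We may assume that the arcs are independent. Fix $s$ and a
finite set $X\ni s$. Let $Z(\xi)$ be the probability of a ladder from $\xi$ to
$(s,s)$ that lies inside $X$. Put
\[
 g(y,z):=\tau(z,s)\tau(s,y),\qquad H:=\sup_\xi Z(\xi)/g(\xi).
\]
Then $H<\infty$, since $Z$ has finite support. By Lemma~\ref{L:ladder} it
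suffices to bound $H$ independently of $X$.

Take $\rho$ and $R$ from Lemma~\ref{L:N} with $\eps:=A^{-4}/4$, and choose
$r\ge4R$ with $3\nu_R^2\eps_r\le\eps$. Let $\cN$ be the set of pairs with at
least one coordinate in $B(s,r)$. For $(y,z)\in\cN$,
\begin{equation}\label{near}
 Z(y,z)\le\min\bigl(\tau(z,s),\tau(s,y)\bigr)\le\pc^{-r}g(y,z).
\end{equation}

For $\zeta=(y,z)$ and $\eta=(y',z')$, two applications of \eqref{3G} give
\[
 K(\zeta,\eta)g(\eta)\le A^2g(\zeta)\,
 \bigl(\tau(z,y')+\tau(s,y')\bigr)\,\tau(y',z')\,
 \bigl(\tau(z',y)+\tau(z',s)\bigr).
\]
Expand the product after $A^2g(\zeta)$ into four terms. One of them is
$K(\zeta,\eta)$. Each of the other three contains $\tau(s,y')$ or
$\tau(z',s)$. Its sum over all $\eta$ is at most $\nabla$, and its sum over
$\eta\notin\cN$ is at most $\eps_r$.

Let $\xi\notin\cN$. At most $\nu_R^2$ pairs $\zeta$ occur in the definition of
$N(\xi,\cdot)$, where in the first case of that definition we take
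$\zeta=\xi$. Their coordinates are within distance $2R$ of those of $\xi$, so
$g(\zeta)\le A^2g(\xi)$ by \eqref{doubling}. Hence
\begin{align*}
 \sum_\eta N(\xi,\eta)g(\eta)&\le A^4(\eps+3\nu_R^2\nabla)\,g(\xi),\\
 \sum_{\eta\notin\cN}N(\xi,\eta)g(\eta)
 &\le A^4(\eps+3\nu_R^2\eps_r)\,g(\xi)\le\tfrac12g(\xi).
\end{align*}
The proof of Lemma~\ref{L:N}(i) shows that
$Z(\xi)\le\sum_\eta N(\xi,\eta)Z(\eta)$. Using \eqref{near} for $\eta\in\cN$
and $Z(\eta)\le Hg(\eta)$ otherwise, we get $Z(\xi)\le(C+H/2)g(\xi)$. By
\eqref{near} this also holds for $\xi\in\cN$. Thus $H\le2C$.

\smallskip
\emph{Lower bound.} Now $\kappa$ is arbitrary, so Harris' inequality does not
apply to the arcs. By \eqref{open}, choose $\rho'$ such that
$T_{\pc}^3(u,v)\le A^{-2}/8$ when $\dist(u,v)>\rho'$. Choose $L$ with
$\nu_L>3\nu_{\rho'}$. We can then pick $a'\in B(a,L)$, $b'\in B(b,L)$ and
$s_1,s_2\in B(s,L)$ at mutual distances greater than $\rho'$.

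Condition on $D:=\Cout{a'}$. The edges with both ends outside $D$ keep their
law, and
$\tau^D(s_2,b')\ge\tau(s_2,b')-\sum_{v\in D}\tau(s_2,v)\tau(v,b')$. By
Lemma~\ref{L:compare}(i) and the BK inequality for bond percolation,
\[
 \P(a'\to s_1,\ a'\to v)\le\sum_u\tau(a',u)\tau(u,s_1)\tau(u,v).
\]
Therefore
\begin{multline*}
 \P(a'\to s_1,\ s_2\to b')\ge\tau(a',s_1)\tau(s_2,b')\\
 -\sum_{u,v}\tau(a',u)\tau(u,s_1)\,\tau(u,v)\,\tau(s_2,v)\tau(v,b').
\end{multline*}
By \eqref{3G}, the last sum is at most $A^2\tau(a',s_1)\tau(s_2,b')$ times a
sum of four entries of $T_{\pc}^3$, each at most $A^{-2}/8$. Thus
\[
 \P(a'\to s_1,\ s_2\to b')\ge\tfrac12\tau(a',s_1)\tau(s_2,b')
 \ge\tfrac12\pc^{4L}\,\tau(a,s)\tau(s,b).
\]

Join $a$ to $a'$, $b$ to $b'$, and $s$ to $s_1$ and $s_2$ by shortest paths,
and add a $4$-cycle through each edge of these paths. The resulting subgraph
has at most $16L$ edges and no bridge. By Robbins' theorem \cite{Rob}, it has
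an orientation in which every connected component is strongly connected.
Resetting its edges to this orientation destroys no connection, and turns
$\{a'\to s_1,\ s_2\to b'\}$ into a subset of $\{a\to s,\ s\to b\}$. Hence
\[
 \P(a\to s,\ s\to b)\ge(\pc-\kappa)^{16L}\,\P(a'\to s_1,\ s_2\to b').
\]
Since $\pc-\kappa\ge\pc(1-\pc)$, this proves the lower bound. The last
statement of the theorem is the case $a=b$.
\end{proof}

\section{In-clusters and out-clusters}\label{S:Joint}

We use two known results for bond percolation on a transitive graph, stated
here for $\Cout s$. Under \eqref{tri},
\begin{equation}\label{tail}
 c\,n^{-1/2}\le\P_{\pc}(|\Cout s|\ge n)\le C\,n^{-1/2},
\end{equation}
see \cite{BA} for $\Z^d$ and \cite{H2,H4} in general. Also,
$\P_q(|\Cout s|=\infty)\ge c\,(q-\pc)$ for $q>\pc$, see \cite{AB,DCT}.

\begin{proof}[Proof of Theorem~\ref{T:joint}]
For independent arcs, the matching lower bounds follow from these two results
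and Harris' inequality. The statement about $S_s$ then follows from
\eqref{joint2} and Theorem~\ref{T:amen}(ii). By Lemma~\ref{L:compare}, it
remains to prove \eqref{joint1} and \eqref{joint2} for independent arcs.

\smallskip
\emph{Proof of \eqref{joint1}.} Let $\Gamma$ and $\Gamma'$ be independent
random sets, independent of the arcs, that contain each vertex independently
with probability $1/m$ and $1/n$ respectively. Given the event in
\eqref{joint1}, there are $a\in\Gamma$ and $b\in\Gamma'$ with $a\to s\to b$
with probability at least $(1-e^{-1})^2$.

In that case take a ladder from $(b,a)$ to $(s,s)$ with $k\ge1$. Read
backwards, its pairs $(y_k,z_k),\dots,(y_1,z_1)$ form a ladder from $(s,s)$ to
$(y_1,z_1)$ that does not use the paths $a\to y_1$ and $z_1\to b$. Apply the
BK inequality given $\Gamma$ and $\Gamma'$, and then average. This shows that
such $a$ and $b$ exist with probability at most
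\[
 \Lambda(s,s)\,\P(\Cin s\cap\Gamma\ne\emptyset)\,
 \P(\Cout s\cap\Gamma'\ne\emptyset).
\]
The first factor is finite by \eqref{Lfinite}. The last is at most
$\E\min(|\Cout s|/n,1)\le Cn^{-1/2}$ by \eqref{tail}, and likewise the middle
one is at most $Cm^{-1/2}$.

\smallskip
\emph{Proof of \eqref{joint2}.} We change the measure along an exploration, an
idea that goes back to Newman \cite{New}. Let $\Delta$ be the degree of $G$
and $\sigma:=\min(|\Cin s|,|\Cout s|)$. Explore both clusters breadth first.
In round $j\le\sigma$, reveal the arcs leaving the $j$th vertex of $\Cout s$
and the arcs entering the $j$th vertex of $\Cin s$. After round $\sigma$,
reveal nothing. Let $\cF_j$ be the information after $j$ rounds, so that
$\{\sigma>j\}\in\cF_j$.

Let $W_j$ be the sum of $\ind{e\text{ is open}}-\pc$ over the arcs $e$
revealed in the first $j$ rounds. Under $\P_{\pc}$ this is a martingale with
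increments bounded by $2\Delta$. Put $\lambda:=(q-\pc)/(\pc(1-\pc))$. We may
assume $\lambda\le1$, and we choose $n=2^J$ with $n\le\lambda^{-2}<2n$. Each
revealed arc contributes the factor $1+\lambda(\ind{e\text{ is open}}-\pc)$ to
the likelihood ratio of $\P_q$ to $\P_{\pc}$. Hence
\begin{equation}\label{RN}
 \P_q(\sigma=\infty)\le\P_q(\sigma\ge n)
 \le\E_{\pc}\bigl(e^{\lambda W_n}\ind{\sigma\ge n}\bigr).
\end{equation}

For $1\le i\le J$, let $Y_i:=W_{2^{J-i+1}}-W_{2^{J-i}}$. Then $Y_i=0$ unless
$\sigma>2^{J-i}$, and by \eqref{joint1} this event has probability at most
$C2^i/n$. By Azuma's inequality, conditionally on $\cF_{2^{J-i}}$, we have for
$u\ge1$
\[
 \P_{\pc}\bigl(\lambda Y_i>u2^{-i/4}\bigr)
 \le\frac{C2^i}{n}\exp\Bigl(-\frac{u^22^{i/2}}{8\Delta^2}\Bigr)
 \le\frac{C2^i}{n}\exp\Bigl(-\frac{u^2+2^{i/2}}{16\Delta^2}\Bigr).
\]
Since $\sum_{i\ge1}2^{-i/4}<6$ and $\lambda W_1\le2\Delta$, summing over $i$
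gives
\[
 \P_{\pc}(\lambda W_n>2\Delta+6u)\le Cn^{-1}e^{-u^2/(16\Delta^2)},
 \qquad u\ge1 .
\]
Also $\P_{\pc}(\sigma\ge n)\le C/n$ by \eqref{joint1}. The right-hand side of
\eqref{RN} is therefore at most
\[
 \frac Cn\Bigl(e^{2\Delta+6}
 +\sum_{u=1}^\infty e^{2\Delta+6(u+1)-u^2/(16\Delta^2)}\Bigr).
\]
Since $1/n<2\lambda^2$, this proves \eqref{joint2}.
\end{proof}

\section{Problems}\label{S:Problems}

Liu, Rolla and Shi \cite{LRS} ask whether $\E_{\pc}|S_s|$ is infinite on
$\Z^d$ exactly when $d\le4$. Theorem~\ref{T:tri} gives finiteness wherever the
triangle condition holds, which is expected to mean $d>6$. It says nothing
about $3\le d\le6$. Our results also leave the following open.

\begin{problem}
Is $\E_q|S_s|<\infty$ for all $q<\psc$ on every nonamenable transitive graph?
\end{problem}

\begin{problem}
Is \eqref{joint2} sharp also for random orientations, that is, for
$\kappa=0$?
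\end{problem}

\end{document}
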